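\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}

\title[Commutators of prime power order]{Finite groups whose commutators have prime power order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a CPPO-group if each of its commutators has prime power order. Figueiredo and Shumyatsky proved that a soluble CPPO-group $G$ has Fitting height at most $3$ and satisfies $|\pi(G')|\leqslant3$, a bound they later lowered to $2$. They also proved that if $G$ is insoluble, then $G'$ is perfect, its soluble radical is a $2$-group, and the quotient by the radical is a simple group whose elements all have prime power order. We give a short proof of all these results. It uses no towers, no outer automorphism groups of simple groups, and no information about Schur multipliers or about commutators in covering groups.
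\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A group is an EPPO-group if the order of each of its elements is a prime power. Higman \cite{higman} proved that in the soluble case such a group has Fitting height at most $3$ and involves at most two primes. Suzuki \cite{Suzuki} determined the nonabelian simple ones, of which there are eight.

Figueiredo and Shumyatsky \cite{FS1} imposed the condition only on the commutators $[x,y]=x^{-1}y^{-1}xy$, and called the resulting groups CPPO-groups. Our purpose is to give a simpler proof of their two main theorems. We denote by $G'$ the derived subgroup of $G$ and by $R(G)$ its soluble radical.

\begin{theorem}\label{main1}
If $G$ is a soluble CPPO-group, then
\begin{enumerate}
\item[(a)] $G$ has Fitting height at most $3$;
\item[(b)] at most two primes divide $|G'|$.
\end{enumerate}
\end{theorem}

In \cite{FS1} part (b) appears with three primes. The bound two was obtained in the sequel \cite{FS2}, which builds on the results of \cite{FS1}. Here both parts follow at once from the fact that $G'$ is metanilpotent.

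\begin{theorem}\label{main2}
If $G$ is an insoluble CPPO-group, then
\begin{enumerate}
\item[(a)] $G'$ is perfect;
\item[(b)] $R(G')=[G',R(G)]$, and this subgroup is a $2$-group;
\item[(c)] $G'/R(G')$ is a simple EPPO-group.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main1} in \cite{FS1} analyses Turull's irreducible towers of height four, according to whether their factors are cyclic, abelian, extraspecial or quaternion. We replace this analysis by a comparison of the sizes of two conjugacy classes (Lemma \ref{abelian}), which reduces the problem to abelian subgroups.

The proof of Theorem \ref{main2} in \cite{FS1} uses the outer automorphism groups of the eight simple groups, with separate computations for $A_6$ and $PSL(3,4)$. It also relies on the determination of the commutators in all quasisimple groups \cite{quasisimple}. We replace the former by one Frattini argument (Lemma \ref{top}) and the latter by one inner product of characters (Lemma \ref{centre}). Both arguments treat the eight groups uniformly.

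Two deep results remain, and both are also used in \cite{FS1}. They are Suzuki's list and the Ore conjecture, whose proof \cite{Ore} depends on the classification of finite simple groups. They are needed only for Theorem \ref{main2}. No result of \cite{FS1} or \cite{FS2} is assumed, but several of our elementary steps adapt arguments from \cite{FS1}. We indicate these as they occur, using the numbering of the arXiv version.

\section{Preliminaries}

We write $F(G)$ for the Fitting subgroup of $G$ and $\pi(G)$ for the set of primes dividing $|G|$. The class of CPPO-groups is closed under taking subgroups and quotients. Since $[x,y]=x^{-1}x^y$, the element $g^{-1}h$ is a commutator whenever $g$ and $h$ are conjugate.

If an element $a$ normalizes a subgroup $P$, then $[P,a]$ is normal in $P\langle a\rangle$. If in addition $P$ is abelian, then $u\mapsto[u,a]$ is an endomorphism of $P$, so every element of $[P,a]$ has the form $[u,a]$.

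The next three lemmas collect textbook facts; see \cite[Chapters 5--7]{gorenstein} and \cite{isaacsgroups}.

\begin{lemma}\label{coprime}
Let a group $B$ act on a nontrivial group $P$ of coprime order, and let $b\in B$.
\begin{enumerate}
\item[(i)] $[P,b,b]=[P,b]$.
\item[(ii)] If $P$ is abelian, then $P=[P,b]\times C_P(b)$.
\item[(iii)] If $B$ is abelian and $C_P(a)=1$ for all $1\neq a\in B$, then $B$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{fitting}
In a soluble group $G$, the subgroup $F(G)$ contains its own centralizer and equals the intersection of the centralizers of the chief factors. If a chief factor $V$ is a $p$-group, then $O_p(G/C_G(V))=1$.
\end{lemma}

\begin{lemma}\label{transfer}
Let $P$ be a Sylow $p$-subgroup of a group $G$.
\begin{enumerate}
\item[(i)] \textup{(Burnside)} If $N_G(P)=C_G(P)$, then $G$ has a normal $p$-complement.
\item[(ii)] \textup{(Frobenius)} If $G$ has no normal $p$-complement, then some $p'$-element normalizes a $p$-subgroup without centralizing it.
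\item[(iii)] If $P$ is abelian, then $p$ does not divide $|G'\cap Z(G)|$.
\end{enumerate}
\end{lemma}

We also need the character formula of Frobenius \cite[Problem 3.10]{isaacschar}.

\begin{lemma}\label{formula}
Put $f=\sum_{\chi\in\Irr(G)}\chi/\chi(1)$. For each $g\in G$, the number of pairs $(x,y)\in G\times G$ with $[x,y]=g$ is $|G|f(g)$.
\end{lemma}

\section{Soluble CPPO-groups}

The first three lemmas of this section hold for all CPPO-groups, soluble or not. The first two are variants of \cite[Lemmas 2.3, 2.4 and 3.1]{FS1}.

\begin{lemma}\label{basic}
Let $c=[x,y]\neq1$ be a commutator in a CPPO-group, and let $P$ be an $\langle x,y\rangle$-invariant subgroup of order coprime to $|c|$. Then $[P,x]$ and $[P,y]$ lie in $[P,c]$. In particular, $[P,c]$ is $\langle x,y\rangle$-invariant, and if $c$ centralizes $P$, then so do $x$ and $y$.
\end{lemma}

\begin{proof}
For $u\in P$, the element $[u,x]c=(x^u)^{-1}x^y$ is a commutator. Hence its image in
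$$P\langle c\rangle/[P,c]\cong P/[P,c]\times\langle c\rangle$$
has prime power order. The two direct factors have coprime orders and $c\neq1$, so $[u,x]\in[P,c]$. Interchanging $x$ and $y$ replaces $c$ by $c^{-1}$ and gives $[P,y]\leq[P,c]$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $V$ be an abelian normal $p$-subgroup of a CPPO-group $G$, and put $X=G/C_G(V)$. If $A$ is an abelian $p'$-subgroup of $X$ and $g\in N_X(A)$, then $[A,g]$ is cyclic.
\end{lemma}

\begin{proof}
Put $B=[A,g]$. We may assume that $g\neq1$, so that $[V,g]\neq1$. Let $1\neq b\in B$ and write $b=[a,g]$ with $a\in A$. The commutator of preimages of $a$ and $g$ in $G$ has prime power order and maps to $b$, so it is a nontrivial $p'$-element. Lemma \ref{basic} gives $[V,g]\leq[V,b]$. Thus, if $B\neq1$, the $B$-invariant subgroup
$$W=\bigcap_{1\neq b\in B}[V,b]$$
is nontrivial. For $1\neq b\in B$ we have $C_W(b)\leq C_V(b)\cap[V,b]=1$. By Lemma \ref{coprime}(iii), $B$ is cyclic.
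\end{proof}

The next lemma is the main step. Its proof begins with the usual Hall--Higman reduction \cite{HH}, and then excludes the nonabelian case by counting.

\begin{lemma}\label{abelian}
Let $c=[x,y]$ be a $p'$-element of a CPPO-group, and let $P$ be an $\langle x,y\rangle$-invariant $p$-subgroup not centralized by $c$. Then $P$ contains an abelian $\langle x,y\rangle$-invariant subgroup $A$ such that $A=[A,c]\neq1$.
\end{lemma}

\begin{proof}
Choose $A$ minimal among the $\langle x,y\rangle$-invariant subgroups of $P$ not centralized by $c$. By Lemmas \ref{basic} and \ref{coprime}(i), the subgroup $[A,c]$ has the same two properties, so $A=[A,c]$. Suppose that $A$ is nonabelian, and put $Z=Z(A)$.

By minimality, $c$ centralizes $A'$ and $Z$. The centralizer of $A'$ in $A\langle c\rangle$ is normal and contains $c$, so it contains $[A,c]=A$. Thus $A'\leq Z$. By Lemma \ref{basic}, $Z$ is central in $A\langle x,y\rangle$.

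Let $r$ be the prime dividing $|c|$. A commutator lying in the coset $Ac$ has order divisible by $r$, so it is an $r$-element. Sylow's theorem in $A\langle c\rangle$ now shows that
\begin{equation}\label{class}
\text{every commutator in $Ac$ belongs to } c^A=\{c^a: a\in A\}.
\end{equation}

We claim that $C_A(x)=Z$. Let $u\in C_A(x)$ and $w\in A$, and put $z=[w,u]\in Z$. Then $(xw)^u=xwz$, whence
$$[xw,uy]=[xw,y]z.$$
Both commutators lie in $Ac$, so both are $r$-elements. As $z$ is a central $p$-element, $z=1$. Since $w$ was arbitrary, $u\in Z$, and the claim follows.

Consequently the set $D=(x^y)^A$ has exactly $|A:Z|$ elements, while $c^A$ has at most $|A:Z|$. For each $u\in A$, the set $(x^u)^{-1}D$ consists of commutators lying in $Ac$. By \eqref{class} and comparison of sizes,
$$(x^u)^{-1}D=c^A\qquad\text{for all }u\in A.$$
In particular $D=xc^A$, and therefore $[u,x]c^A=(x^u)^{-1}xc^A=c^A$ for all $u\in A$. It follows that $[A,x]c\subseteq c^A$. But $[A,x]$ is a nontrivial normal subgroup of $A$, so it contains some $1\neq z\in Z$. Then $zc$ is conjugate to $c$ and has order divisible by $p$, a contradiction.
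\end{proof}

\begin{proposition}\label{metanilpotent}
If $G$ is a soluble CPPO-group, then $G'F(G)/F(G)$ is nilpotent. In particular, $G$ has Fitting height at most $3$.
\end{proposition}

\begin{proof}
By Lemma \ref{fitting}, $G/F(G)$ embeds in the direct product of the groups $X=G/C_G(V)$, where $V$ runs over the chief factors. So it suffices to show that each $X'$ is nilpotent. Passing to a quotient, assume that $V$ is a minimal normal $p$-subgroup of $G$. Then $F=F(X)$ is a $p'$-group.

Suppose that $X/F$ is nonabelian. Its Fitting subgroup contains its own centralizer and so is not central. Hence $N/F=O_r(X/F)$ is noncentral for some prime $r$, and there is a commutator $c=[x,y]$ of $X$ in $N\setminus F$. Necessarily $c$ is an $r$-element.

Put $E=O_{r'}(F)$. Since $N/E$ is an $r$-group, $C_N(E)$ is an extension of its central subgroup $Z(E)$ by an $r$-group. It is therefore nilpotent, and being normal in $X$, it lies in $F$. Thus $c$ fails to centralize some Sylow subgroup $P$ of $E$.

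Lemma \ref{abelian} provides an abelian $\langle x,y\rangle$-invariant subgroup $A=[A,c]\neq1$ of $P$, and $A$ is cyclic by Lemma \ref{cyclic}. Then $\Aut A$ is abelian, so $c=[x,y]$ centralizes $A$. This contradiction shows that $X'\leq F$.
\end{proof}

To count the primes we use the argument of \cite[Lemma 3.7]{FS1}, which rests on the fact that no group is the union of two proper subgroups.

\begin{lemma}\label{oneprime}
Let $N$ be a normal subgroup of a CPPO-group $G$. If $[N,G]$ is nilpotent, then it has prime power order.
\end{lemma}

\begin{proof}
Otherwise $[N,G]=K\times L$, where $K$ and $L$ are nontrivial normal subgroups of $G$ of coprime orders. Each commutator $[a,g]$ with $a\in N$ and $g\in G$ lies in $K$ or in $L$. For fixed $a$, the group $G$ is thus the union of the centralizers of $a$ modulo $K$ and modulo $L$. So $a$ is central modulo $K$ or modulo $L$. This expresses $N$ as a union of two subgroups, one of which must be $N$. Hence $[N,G]$ lies in $K$ or in $L$, a contradiction.
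\end{proof}

\begin{proposition}\label{twoprimes}
If $G$ is a soluble CPPO-group, then $|\pi(G')|\leqslant2$.
\end{proposition}

\begin{proof}
Let $N$ be the last term of the lower central series of $G'$. Then $N=[N,G]$, and $N\leq F(G)$ by Proposition \ref{metanilpotent}. Lemma \ref{oneprime} shows that both $N$ and $G'/N=[G/N,G/N]$ have prime power order.
\end{proof}

Theorem \ref{main1} follows from Propositions \ref{metanilpotent} and \ref{twoprimes}.

\section{Insoluble CPPO-groups}

We begin with the two external results on which this section depends. The first is due to Liebeck, O'Brien, Shalev and Tiep \cite{Ore}, and the second to Suzuki \cite{Suzuki}.

\begin{theorem}\label{ore}
In a nonabelian simple group, all elements are commutators.
\end{theorem}

\begin{theorem}\label{suzuki}
The nonabelian simple EPPO-groups are the eight groups $S$ in the following table.
\end{theorem}

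$$
\begin{array}{l|l|c|c|c}
S & |S| & Q & T & |\Aut T|\\ \hline
PSL(2,4) & 2^2\cdot3\cdot5 & C_5 & C_3 & 2\\
PSL(2,7) & 2^3\cdot3\cdot7 & C_3 & D_8 & 8\\
PSL(2,8) & 2^3\cdot3^2\cdot7 & C_7 & C_9 & 6\\
PSL(2,9) & 2^3\cdot3^2\cdot5 & C_5 & D_8 & 8\\
PSL(2,17) & 2^4\cdot3^2\cdot17 & C_9 & C_{17} & 16\\
PSL(3,4) & 2^6\cdot3^2\cdot5\cdot7 & C_5 & C_7 & 6\\
Sz(8) & 2^6\cdot5\cdot7\cdot13 & C_7 & C_5 & 4\\
Sz(32) & 2^{10}\cdot5^2\cdot31\cdot41 & C_{31} & C_{41} & 40
\end{array}
$$

The table also names two Sylow subgroups $Q$ and $T$ of each group, where $D_8$ is dihedral of order $8$. Apart from the facts that $|S|$ is even and $|\pi(S)|\geqslant3$, we use the list only through the next lemma.

\begin{lemma}\label{sylow}
A nonabelian simple EPPO-group $S$ has, for some odd prime $q$,
\begin{enumerate}
\item[(i)] a nontrivial cyclic Sylow $q$-subgroup $Q$ with $|N_S(Q):Q|=2$;
\item[(ii)] a nontrivial Sylow subgroup $T$ such that $q$ divides neither $|T|$ nor $|\Aut T|$.
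\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q$ and $T$ from the table, where (ii) is visible. In $PSL(2,n)$ the subgroup $Q$ is a torus of order $(n\pm1)/\gcd(2,n-1)$, and in $Sz(n)$ it is a torus of order $n-1$. The normalizers of these tori are dihedral of order $2|Q|$. In $PSL(3,4)$ the subgroup $Q$ is self-centralizing and there are two classes of elements of order $5$, so again $|N_S(Q):Q|=2$. See \cite{atlas} for these standard facts.
\end{proof}

The Frattini argument in the next proof is modelled on a step in \cite[Proposition 4.14]{FS1}.

\begin{lemma}\label{top}
Let $H$ be a nonabelian minimal normal subgroup of a CPPO-group $G$. Then $H$ is a simple EPPO-group and $G/H$ is abelian.
\end{lemma}

\begin{proof}
The group $H$ is a direct product of nonabelian simple groups, so it is an EPPO-group by Theorem \ref{ore}. There is only one factor, since two factors would contain commuting elements of different prime orders. Choose $q$, $Q$ and $T$ in $H$ as in Lemma \ref{sylow}.

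Suppose that $[x,y]\notin H$ for some $x,y\in G$, and let $p$ be the prime dividing the order of $[x,y]H$ in $G/H$. Put $P=Q$ if $p\neq q$, and $P=T$ if $p=q$. In both cases $P$ is a $p'$-group. As $G=HN_G(P)$, we may change $x$ and $y$ within their cosets modulo $H$ so that both normalize $P$.

Let $u\in N_H(P)$. The commutator $[xu,y]$ is congruent to $[x,y]$ modulo $H$, so it is a nontrivial $p$-element. It centralizes $P$: in the first case because $\Aut Q$ is abelian, and in the second because $p$ does not divide $|\Aut T|$. By Lemma \ref{basic}, $xu$ centralizes $P$. This holds for every $u\in N_H(P)$, including $u=1$, so $N_H(P)=C_H(P)$. Lemma \ref{transfer}(i) now contradicts the simplicity of $H$.
\end{proof}

A group is quasisimple if it is perfect and is nonabelian simple modulo its centre. To handle such groups we combine Lemma \ref{formula} with an induced generalized character of norm $3$. The construction of this character is a standard part of the Brauer--Suzuki theory of exceptional characters; compare \cite{FT} and \cite[Chapter 7]{isaacschar}.

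\begin{lemma}\label{centre}
A quasisimple CPPO-group $G$ has trivial centre.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$ and $S=G/Z$. By Theorem \ref{ore}, $S$ is an EPPO-group. Take $q$ as in Lemma \ref{sylow}, and let $Q$ be a Sylow $q$-subgroup of $G$. Its image $\overline Q$ in $S$ is cyclic, so $Q$ is abelian. By Lemma \ref{transfer}(iii), $q$ does not divide $|Z|$. Thus $Q\cong\overline Q$, and the preimage of $\overline Q$ is $A=Q\times Z$.

The centralizer in $S$ of a nontrivial element of $\overline Q$ is a $q$-group containing $\overline Q$, so it equals $\overline Q$. Hence $A\cap A^s=Z$ for all $s\in G\setminus N_G(A)$. Moreover $|N_G(A):A|=2$, and the elements of $N_G(A)\setminus A$ induce on $Q$ its only automorphism of order $2$, which is inversion.

Fix a nontrivial linear character $\mu$ of $Q$, and note that $\mu\neq\overline\mu$ as $q$ is odd. For $\lambda\in\Irr(Z)$, regard $\mu$ and $\lambda$ as characters of $A$ and put
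$$\alpha_\lambda=(1-\mu)\lambda,\qquad\theta_\lambda=\alpha_\lambda^G.$$
Since $\alpha_\lambda$ vanishes on $Z$, the preceding paragraph shows that the restriction of $\theta_\lambda$ to $A$ is $(2-\mu-\overline\mu)\lambda$. Therefore $\theta_\lambda(1)=0$, and Frobenius reciprocity gives $\langle\theta_\lambda,\theta_\lambda\rangle=3$. It follows that
$$\theta_\lambda=\varepsilon(\chi_1+\chi_2-\chi_3),$$
where $\varepsilon=\pm1$ and $\chi_1,\chi_2,\chi_3$ are distinct irreducible characters of degrees $a$, $b$ and $a+b$. For the function $f$ of Lemma \ref{formula} we obtain
\begin{equation}\label{value}
\langle\theta_\lambda,f\rangle=\varepsilon\Big(\frac1a+\frac1b-\frac1{a+b}\Big).
\end{equation}

If $\lambda$ is trivial, then $\langle\theta_\lambda,1_G\rangle=\langle\alpha_\lambda,1_A\rangle=1$. So $1_G$ is $\chi_1$ or $\chi_2$ and $\varepsilon=1$, whence \eqref{value} is greater than $1$. If $\lambda$ is nontrivial, then $\langle\theta_\lambda,1_G\rangle=0$. As $G$ is perfect, this gives $a,b\geqslant2$, and \eqref{value} is less than $1$.

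On the other hand, if $1\neq g\in Q$ and $1\neq z\in Z$, then $gz$ does not have prime power order, so $f(gz)=0$. By reciprocity,
$$\langle\theta_\lambda,f\rangle=\frac1{|A|}\sum_{g\in Q,\ z\in Z}(1-\mu(g))\lambda(z)f(gz)=\frac1{|A|}\sum_{g\in Q}(1-\mu(g))f(g),$$
which is independent of $\lambda$. Hence $Z$ has no nontrivial irreducible character, that is, $Z=1$.
\end{proof}

\begin{proposition}\label{structure}
Let $G$ be an insoluble CPPO-group and put $N=R(G')$. Then $G'$ is perfect, $G'/N$ is a nonabelian simple EPPO-group, and $N=[G',N]=[G',R(G)]$.
\end{proposition}

\begin{proof}
Let $H\neq1$ be the last term of the derived series of $G$, and let $H/M$ be a chief factor of $G$. It is nonabelian, since $H$ is perfect. By Lemma \ref{top}, $H/M$ is a simple EPPO-group and $G/H$ is abelian. Thus $G'=H$.

If $M$ were insoluble, then $G$ would have a nonabelian chief factor $K/L$ with $K\leq M$, and Lemma \ref{top} would make $G/K$ abelian. So $M$ is soluble, and $M=N$.

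The group $H/[H,N]$ is quasisimple with centre $N/[H,N]$. By Lemma \ref{centre},
$$N=[H,N]\leq[H,R(G)]\leq H\cap R(G)\leq N.\qedhere$$
\end{proof}

It remains to identify the prime dividing $|N|$. The subgroups $A_r$ below are obtained as in \cite[Lemma 4.12]{FS1}.

\begin{proposition}\label{radical}
If $G$ is an insoluble CPPO-group, then $R(G')$ is a $2$-group.
\end{proposition}

\begin{proof}
Put $H=G'$, $N=R(H)$ and $S=H/N$, and suppose that $N$ is not a $2$-group. Since $H$ is perfect, $N$ is soluble and $S$ is simple, every proper normal subgroup of $H$ lies in $N$.

Let $r\in\pi(S)$. By Lemma \ref{transfer}(ii), some nontrivial $r'$-element $g_r\in S$ normalizes a nontrivial $r$-subgroup of $S$. Let $A_r$ be the centre of this subgroup. As $S$ is an EPPO-group, $C_{A_r}(g_r)=1$, and so $A_r=[A_r,g_r]$. The group $A_2$ is noncyclic, since otherwise $g_2$ would centralize its involution.

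Let $W=N/M$ be any chief factor of $H$ at the top of $N$. It is abelian, and it is noncentral because $N=[H,N]$. Hence $C_H(W)=N$. If $|W|$ were odd, then Lemma \ref{cyclic}, applied in $H/M$, would show that $A_2$ is cyclic. So every such $W$ is a $2$-group.

Next choose a chief factor $V=K/L$ of $H$, with $K\leq N$, such that $N/K$ is a $2$-group and $V$ is a $p$-group for an odd prime $p$. If $V$ were central, then $N/L$ would be nilpotent, and factoring out its Sylow $2$-subgroup would give a chief factor of odd order at the top of $N$. Therefore $V$ is noncentral, and $C_H(V)\leq N$.

Finally choose $r\in\pi(S)\setminus\{2,p\}$, and let $D$ be the preimage of $A_r\langle g_r\rangle$ in $H$. Then $D$ is soluble, and $r$ divides $|D'|$ because $A_r=[A_r,g_r]$. Since $D$ properly contains $N$, it centralizes neither $W$ nor $V$. Hence $2$ and $p$ also divide $|D'|$, contrary to Proposition \ref{twoprimes}.
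\end{proof}

Propositions \ref{structure} and \ref{radical} together prove Theorem \ref{main2}.

\end{document}
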